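# Switching reconstruction: net-degree bounds, signed trees, and infinitely many non-reconstructible oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every net-degree of a non-reconstructible signed graph on $n$ vertices is $O(n^{3/4}\sqrt{\log n})$. In particular, every degree of a counterexample to Stanley's switching reconstruction conjecture is $(1/2+o(1))n$. We generalize the three main theorems of Cavaleri, Donno and Spessato to statements that assume neither balance nor connectedness, and we show that every signed tree on $n\ne4$ vertices is reconstructible. Finally, we construct non-reconstructible oriented graphs on $2^k$ vertices for every $k\ge4$, answering a question of Bondy and Mercier.

## 1. Introduction

A *signed graph* $\Sigma=(\Gamma,\sigma)$ is a simple graph $\Gamma$ on a set $V$ of $n$ vertices, with a sign $\sigma(uv)=\pm1$ on each edge. Put $\sigma(uv)=0$ on non-edges. The *net-degree* of $v$ is $d(v)=\sum_u\sigma(uv)$. A cycle is *negative* if the product of its signs is $-1$, and $\Sigma$ is *balanced* if it has no negative cycle. A connected balanced signed graph has a unique partition $V=A\cup B$ such that the negative edges are exactly those between the *parts* $A$ and $B$.

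*Switching* at $v$ changes the sign of every edge at $v$. In an oriented graph, it reverses every arc at $v$. The *deck* is the multiset of isomorphism types of the $n$ one-vertex switchings. A signed or oriented graph is *reconstructible* if its deck determines it up to isomorphism. For complete $\Gamma$, with the two signs read as "edge" and "non-edge", this is Stanley's problem [S].

### Previously known results

Signed graphs with $4\nmid n$ are reconstructible [S, BM]. So are those with $\Gamma$ connected and $|\operatorname{Aut}\Gamma|<2^{n/2-2}$ [T]. Cavaleri, Donno and Spessato [CDS] proved that, for $n\ne4$, each of the following conditions implies reconstructibility.

- **(A)** The net-degrees are all positive, all negative, or all zero.
- **(B)** $\Sigma$ is connected and balanced, and $\bigl||A|-|B|\bigr|>2$.
- **(C)** $\Sigma$ is connected and balanced, and all net-degrees are non-negative.

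They ask whether the remaining connected balanced signed graphs are reconstructible. Their results leave this open even for trees.

In Stanley's problem with $n\neq4$, regular graphs and triangle-free graphs are reconstructible [ER]. Niesink [N] gives bounds on the number of edges of a counterexample and excludes $n=8,12$. Krasikov proved that the minimum and maximum degrees of a counterexample satisfy $n-2\le\delta+\Delta\le n$ [K1]. He also proved that $n\binom{n-1}{\delta}$ and $n\binom{n-1}{\Delta}$ are at least $2^{n/2-3}$ ([K2], quoted from memory and not used below). Asymptotically, this confines the degrees to about $[0.11n,\,0.89n]$. I know of no narrower interval in the literature.

Bondy and Mercier [BM] asked whether there is a non-reconstructible oriented graph on more than eight vertices. The largest known examples have eight vertices [MS].

### New results

**Theorem 1.** *Let $\Sigma$ be a non-reconstructible signed graph on $n\ne4$ vertices. For every $K>0$, at most $2n\exp\bigl(-K^2/(8n^{3/2})\bigr)$ vertices satisfy $|d(v)|\ge K$. In particular, every vertex satisfies*
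$$|d(v)|\le n^{3/4}\sqrt{8\ln (2n)}.$$

Thus every degree of a counterexample to Stanley's conjecture lies within $n^{3/4}\sqrt{2\ln(2n)}$ of $(n-1)/2$. This replaces an interval of linear length by one of length $n^{3/4+o(1)}$.

**Theorem 2.** *Let $\Sigma$ be a signed graph on $n\neq4$ vertices with all net-degrees non-negative. Suppose that no negative triangle contains both a vertex of net-degree $0$ and a vertex of net-degree $2$. Then $\Sigma$ is reconstructible.*

Negating all signs preserves reconstructibility, so Theorem 2 contains both (A) and (C). It also covers every triangle-free signed graph on $n\ne4$ vertices whose net-degrees are all $\ge0$ or all $\le0$.

Let $S=(\sigma(uv))$ be the signed adjacency matrix. The Laplacian of $\Sigma$ is $\operatorname{diag}(\deg_\Gamma v)-S$.

**Theorem 3.** *Let $\Sigma$ be a non-reconstructible signed graph on $n\ne4$ vertices.*

1. *If $c$ is an eigenvector for a simple eigenvalue of $S$ or of the Laplacian, then $\sum_u c_u$ equals either $0$ or $c_v+c_w$ for two distinct vertices $v,w$.*
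2. *If $\Sigma$ is connected and balanced, then $\sum_O\bigl||A\cap O|-|B\cap O|\bigr|\in\{0,2\}$, where $O$ runs over the vertex orbits of $\operatorname{Aut}\Gamma$.*

Each part contains (B). For part 1, take the $\pm1$ vector that spans the kernel of the Laplacian of a connected balanced signed graph.

**Theorem 4.** *Every signed tree on $n\ne4$ vertices is reconstructible.*

**Theorem 5.** *For every $k\ge4$ there are two non-isomorphic connected oriented graphs on $2^k$ vertices with the same deck.*

We do not settle Stanley's conjecture or the general balanced case. We also do not know whether the triangle condition in Theorem 2 can be removed.

## 2. States, mates and partners

This section combines Stanley's linear-algebra argument [S] with Krasikov's switch partners [K1]. Parts (a), (b) and (e) of Lemma 6 are known; see [CDS].

For $z\in\{\pm1\}^V$, let $\Sigma^z$ be the signed graph with matrix $D_zSD_z$, where $D_z=\operatorname{diag}(z)$. Write $z^v$ for $z$ with coordinate $v$ negated, and put $z^{vw}=(z^v)^w$.

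Let $G$ be the group of signed permutation matrices $g$ with $gSg^{\mathsf T}=S$. A permutation matrix $P$ is an isomorphism $\Sigma^z\to\Sigma^{z'}$ exactly when $D_{z'}PD_z\in G$. Every signed permutation matrix taking $z$ to $z'$ has the form $D_{z'}PD_z$. Hence
$$\Sigma^z\cong\Sigma^{z'}\iff z'\in Gz.$$
The same holds for an oriented graph, with $S$ its skew-symmetric adjacency matrix.

For a $G$-orbit $C$, let $m_C(z)=\#\{v:z^v\in C\}$. These numbers encode the deck of $\Sigma^z$. Call two distinct orbits $T,T'$ a *bad pair* if every function $m_C$ is constant on $T\cup T'$. Any signed graph with the same deck as $\Sigma$ is isomorphic to a switching of $\Sigma$. So $\Sigma^z$ is non-reconstructible exactly when $Gz$ belongs to a bad pair.

Fix a bad pair, and call the elements of $T\cup T'$ *states*. Distinct vertices $v,w$ are *mates* in a state $x$ if $x^{vw}$ is also a state. They are *partners* if, in addition, $x$ and $x^{vw}$ lie in different orbits. Signs and net-degrees "in $x$" refer to $\Sigma^x$.

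**Lemma 6.** *Let $T,T'$ be a bad pair for a signed graph on $n\ne4$ vertices.*

- **(a)** *$4\mid n$, so $n\geq 8$.*
- **(b)** *In every state, every vertex has a partner.*
- **(c)** *For every state $x$ there is a symmetric matrix $W$, with all row sums $1$, such that $W_{vw}\ne0$ only if $v,w$ are mates in $x$. If $|Gx|=\min(|T|,|T'|)$, then $|W_{vw}|\le1$ for all $v,w$.*
- **(d)** *Every $G$-invariant quadratic form takes the same value on all states.*
- **(e)** *All states have the same multiset of net-degrees, and mates satisfy $d(v)+d(w)=2\sigma(vw)$.*

*Proof.* Let $C$ be an orbit, and let $m_C$ denote the common value of $m_C(\cdot)$ on states. By double counting, each $z\in C$ has $|T|m_C/|C|$ neighbours $z^w$ in $T$ and $|T'|m_C/|C|$ in $T'$. Therefore the function $f=1_T/|T|-1_{T'}/|T'|$ satisfies
$$\sum_w f(z^w)=0\qquad\text{for all }z.\tag{1}$$
The operator in (1) multiplies a multilinear monomial of degree $j$ by $n-2j$. So $f$ is homogeneous of degree $n/2$. Since $-I\in G$, the function $f$ is even, which proves (a).

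Put $W_{vv}=0$, and $W_{vw}=-f(x^{vw})/f(x)$ for $v\ne w$. Equation (1) at $z=x^v$ says that row $v$ sums to $1$, and (c) follows. The positive entries of $W$ correspond exactly to partners, which gives (b).

For an invariant form $q(z)=z^{\mathsf T}Mz$ we have
$$\sum_v q(z^v)=(n-4)q(z)+4\operatorname{tr}M.$$
The multiset $\{q(z^v):v\in V\}$ is the same for all states, so (d) follows.

Finally take $M=S$. With signs and net-degrees computed in $z$,
$$q(z^v)=q(z)-4d(v),\qquad q(z^{vw})=q(z)-4d(v)-4d(w)+8\sigma(vw).$$
Together with (d), these identities give (e). ∎

## 3. Proof of Theorem 1

The main tool is the following inequality. The entries of $W$ are allowed to be negative.

**Lemma 7.** *Let $W$ be a symmetric $n\times n$ matrix with row sums $1$ and entries in $[-1,1]$. Suppose that the real numbers $p_v$ satisfy $0\le p_v+p_w\le h$ whenever $W_{vw}\ne0$. Then*
$$\sum_vp_v\le\tfrac12hn^{3/2}.$$

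*Proof.* For real $t$ put
$$E(t)=\#\{v:p_v>t\}-\#\{w:-p_w>t\}.$$
Then $E(t)\le n$ and $\int_{\mathbb R}E(t)\,dt=2\sum_vp_v$. Since all row and column sums of $W$ are $1$,
$$E(t)=\sum_{v,w}W_{vw}\bigl(1[p_v>t]-1[-p_w>t]\bigr).$$

A non-zero term requires $-p_w\le t<p_v$. It therefore requires both
$$p_v\in(t,t+h]\qquad\text{and}\qquad -p_w\in(t-h,t].$$
Let $a(t)$ and $b(t)$ count the indices satisfying these two conditions respectively. Then
$$E(t)\le\min\{n,\,a(t)b(t)\}\le\sqrt{n\,a(t)b(t)}\le\tfrac12\sqrt n\,\bigl(a(t)+b(t)\bigr).$$
Both $a$ and $b$ have integral $hn$. Integrating gives $2\sum_v p_v\le hn^{3/2}$. ∎

*Proof of Theorem 1.* We use the standard exponential-moment method. By Lemma 6(e) we may replace $\Sigma$ by any state. So assume that the all-ones vector is a state in the smaller orbit, and take $W$ from Lemma 6(c). For $0<s\le1/8$ define
$$\Phi(s)=\sum_u\cosh(s\,d(u)),\qquad p_v=\sum_uS_{uv}\sinh(s\,d(u)).$$
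Note that $\sum_vp_v=\sum_u d(u)\sinh(s\,d(u))=\Phi'(s)$.

Let $v,w$ be mates, and put $\delta_u=2(S_{uv}+S_{uw})$, so that $|\delta_u|\le4$. After switching at $v$ and $w$, every vertex $u$, including $v$ and $w$, has net-degree $\pm(d(u)-\delta_u)$. By Lemma 6(e),
$$\sum_u\cosh\bigl(s(d(u)-\delta_u)\bigr)=\Phi(s).$$
Taylor's theorem gives
$$\cosh\bigl(s(d(u)-\delta_u)\bigr)=\cosh(s\,d(u))-s\delta_u\sinh(s\,d(u))+R_u,$$
where
$$0\le R_u\le\tfrac12s^2\delta_u^2\,e^{4s}\cosh(s\,d(u))\le16s^2\cosh(s\,d(u)).$$
Summing over $u$ yields $2s(p_v+p_w)=\sum_uR_u$. Hence
$$0\le p_v+p_w\le8s\,\Phi(s).$$

Lemma 7 now gives $\Phi'(s)\le4sn^{3/2}\Phi(s)$. Since $\Phi(0)=n$, we obtain
$$\Phi(s)\le n\exp(2s^2n^{3/2})\qquad(0\le s\le1/8).$$

We may assume $K\le n$, so $s=K/(4n^{3/2})$ is at most $1/8$. Each vertex with $|d(u)|\ge K$ contributes at least $e^{sK}/2$ to $\Phi(s)$. The number of such vertices is therefore at most
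$$2n\exp(2s^2n^{3/2}-sK)=2n\exp\bigl(-K^2/(8n^{3/2})\bigr).$$
This is less than $1$ when $K>n^{3/4}\sqrt{8\ln(2n)}$. ∎

## 4. Proof of Theorem 2

The argument develops the local analysis of partners used in [CDS] for (C).

Suppose that $\Sigma$ is not reconstructible, and fix a bad pair containing it. By Lemma 6(b) and (e), the following hold in every state.

- All net-degrees lie in $\{0,1,2\}$. Call a vertex *high* if its net-degree is $2$.
- If $v$ is high and $w$ is a mate of $v$, then $d(w)=0$ and $\sigma(vw)=1$. Switching at both exchanges their net-degrees.
- Two mates of net-degree $0$ are non-adjacent.

Switching at mates $v,w$ subtracts $2(\sigma(uv)+\sigma(uw))$ from the net-degree of any other vertex $u$. Consequently,
$$\sigma(uv)+\sigma(uw)\in\{0,\ d(u)-1\}\qquad(u\ne v,w).\tag{2}$$

If there are no high vertices, then all net-degrees lie in $\{0,1\}$ before and after the switching, so the sum in (2) is always $0$. The transposition $(v\,w)$ is then an isomorphism from $\Sigma^x$ to $\Sigma^{x^{vw}}$. This is impossible for partners. Hence every state has a high vertex.

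**Step 1.** *In every state, a high vertex $v$ has exactly one mate $w$. They are partners, and they have no common neighbour.*

By (2), a common neighbour $u$ of $v$ and a mate $w$ has $\sigma(uv)=-\sigma(uw)$, so $uvw$ is a negative triangle. The hypothesis excludes this in states isomorphic to $\Sigma$.

In a state of the other orbit, choose a partner $w$ of $v$ and switch at both. The resulting state is isomorphic to $\Sigma$, and in it $w$ is high with mate $v$. So in every state, $v$ has a partner $w$ with which it shares no neighbour.

A second mate $u$ of $v$ would have $d(u)=0$ and $\sigma(uv)=1$. Then (2) would force $\sigma(uw)=-1$, making $u$ a common neighbour. This proves Step 1.

Together with (2), Step 1 gives the following rule.

> **(∗)** If $v$ is high with mate $w$, then any edge from $\{v,w\}$ to another vertex $u$ has sign $d(u)-1$, and switching at $v,w$ changes $d(u)$ to $2-d(u)$.

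**Step 2.** *A high vertex $v$ and its mate $w$ both have degree $2$ in $\Gamma$.*

Work in a state $x$, and suppose that $v$ has a negative edge $vb$. Then $d(b)=0$ by (∗). Let $a$ be a partner of $b$. By Step 1, $a\ne v$. Applying (2) to the mates $a,b$ at the vertex $v$ gives $\sigma(va)=1$.

If $a\ne w$, then $a$ is high by (∗), and $v$ is a common neighbour of $a$ and its mate $b$. This contradicts Step 1. Thus $a=w$, and so $x^{wb}$ and $x^{vw}$ lie in the same orbit.

In $x^{vw}$ the vertex $b$ is high, and $v$ is a mate of $b$ but not a partner. This also contradicts Step 1. Hence $v$ has no negative edge, so it has degree $2$. The same argument applies to $w$ in $x^{vw}$.

**Step 3.** *The component of a high vertex is a cycle of length $4$ or $6$, and both cases are impossible.*

Let $v$ be high in $x$, with mate $w$, and put $y=x^{vw}$. The other neighbour $v'$ of $v$ is high by (∗). Its mate $w'$ differs from $w$ by Step 1. Each of $w,w'$ has exactly one negative edge, say $ws$ and $w's'$.

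If $s=w'$, the component is a $4$-cycle. It has exactly one negative edge in both $x$ and $y$. Then $\Sigma^x\cong\Sigma^y$, a contradiction.

So assume $s\ne w'$, and hence $s'\ne w$. By (∗), both $s$ and $s'$ have net-degree $0$ in $x$. They are high in $y$ and $x^{v'w'}$ respectively, so both have degree $2$. Each has just one negative edge in $x$, so $s\ne s'$. Thus
$$s,\ w,\ v,\ v',\ w',\ s'$$
is a path on six distinct vertices of degree $2$. Its edge signs are $(-,+,+,+,-)$ in $x$ and $(+,+,-,+,-)$ in $y$.

Let $r$ be the other neighbour of $s'$. Then $r\notin\{w,v,v',w'\}$, and $r$ is adjacent to neither $v'$ nor $w'$. In $x^{v'w'}$ both $s'$ and $w'$ are high, so the mate of $s'$ is $r$. Hence $r$ has net-degree $0$ in that state, and therefore also in $x$.

Now work in $y$, and let $b$ be a partner of $v'$. The vertices $v',w'$ are adjacent and have net-degree $0$, so $b\ne w'$. Applying (2) at $w'$ forces $b=s'$. Applying (2) at $r$ then shows that $r$ is high in $y$.

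The net-degree of $r$ therefore differs between $x$ and $y$. So $r$ is adjacent to $v$ or $w$, which means that $r=s$. The component is a $6$-cycle, with signs $(-,+,+,+,-,+)$ in $x$ and $(+,+,-,+,-,+)$ in $y$. These sequences differ by a rotation. Again $\Sigma^x\cong\Sigma^y$, a contradiction. ∎

## 5. Proof of Theorem 3

**Lemma 8.** *In the setting of Lemma 6, let $c\in\mathbb R^V$ satisfy $gc=\pm c$ for every $g\in G$. For every state $x$, the number $\gamma=c\cdot x$ equals either $0$ or $c_vx_v+c_wx_w$ for some $v\ne w$.*

*Proof.* The form $(c\cdot z)^2$ is $G$-invariant. By Lemma 6(d), mates $v,w$ satisfy
$$\gamma-2(c_vx_v+c_wx_w)=\pm\gamma,$$
so $c_vx_v+c_wx_w\in\{0,\gamma\}$. If this value is $0$ for all mates, then Lemma 6(c) gives
$$2\gamma=\sum_{v,w}W_{vw}(c_vx_v+c_wx_w)=0.\qquad∎$$

*Proof of Theorem 3.* Take $x$ to be the all-ones vector. Elements of $G$ commute with $S$ and with the Laplacian, so they preserve every one-dimensional eigenspace. Lemma 8 gives part 1.

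For part 2, the vector $b=1_A-1_B$ spans the kernel of the Laplacian, so $gb=\pm b$ for all $g\in G$. Choose $\varepsilon\in\{\pm1\}^V$, constant on the orbits of $\operatorname{Aut}\Gamma$, so that $c=D_\varepsilon b$ has non-negative sum on each orbit. The matrix $D_\varepsilon$ commutes with $G$, so Lemma 8 applies to $c$. The sum of the entries of $c$ is the sum in part 2. ∎

## 6. Proof of Theorem 4

We first adapt Kelly's counting argument [Ke] to subsets of a tree. Call two vertex sets *equivalent* if an automorphism of the tree maps one onto the other.

**Lemma 9.** *Let $X,Y$ be sets of $k\ge3$ vertices of a tree $\Gamma$. Suppose there is a bijection $\beta:X\to Y$ such that $X\setminus\{v\}$ is equivalent to $Y\setminus\{\beta(v)\}$ for every $v\in X$. Then $X$ is equivalent to $Y$.*

*Proof.* A $j$-subset of $X$ lies in exactly $k-j$ of the sets $X\setminus\{v\}$. Hence, for $j<k$, the sets $X$ and $Y$ contain equally many $j$-sets from each equivalence class.

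Root $\Gamma$ at its centre, first subdividing the central edge if there is one. This does not change the automorphism group. Let $R_p$ consist of a vertex $p$ and its descendants.

Take the deepest $p$ with $X\subseteq R_p$. Among the lowest common ancestors of pairs in $X$, it is the unique one of least depth. By the case $j=2$, the corresponding vertex for $Y$ lies in the orbit of $p$. After applying an automorphism to $Y$, we may assume that it is $p$.

Partition $R_p$ into *cells*: the set $\{p\}$, and the sets $R_q$ for the children $q$ of $p$. An automorphism taking some vertex of $R_p$ into $R_p$ fixes $p$ and permutes the cells. Call a non-empty subset of a cell *small*. Both $X$ and $Y$ meet at least two cells, so their small subsets are proper. They therefore contain equally many small sets from each equivalence class.

Call the non-empty intersections of $X$ with cells its *pieces*, and likewise for $Y$. Each small subset lies in exactly one piece. So the number of pieces in a given class is the number of small subsets in that class, minus the number of those lying in larger pieces. By downward induction on size, $X$ and $Y$ have equally many pieces in each class.

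We can thus match the cells meeting $X$ with the cells meeting $Y$ by rooted isomorphisms that carry piece to piece. The remaining branches at $p$ can also be matched isomorphically. Together with the identity outside $R_p$, these maps form an automorphism taking $X$ to $Y$. ∎

*Proof of Theorem 4.* Every signed tree is a switching of the all-positive tree. So take $S$ to be the ordinary adjacency matrix of $\Gamma$. Then $G=\{\pm P:P\in\operatorname{Aut}\Gamma\}$. Suppose that a bad pair exists. By Lemma 6(a), $4\mid n$ and $n\ge8$.

*Case 1: some state $x$ has non-zero sum on some orbit of $\operatorname{Aut}\Gamma$.*

Negating all coordinates in one vertex orbit commutes with $G$ and with every map $z\mapsto z^v$. It therefore takes bad pairs to bad pairs, and we may assume $\sum_vx_v>0$. Lemma 8 with $c=\mathbf 1$ gives $\sum_vx_v=2$. By Lemma 6(d), and since $-I\in G$, the other orbit contains a state $y$ with $\sum_vy_v=2$.

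Let $X,Y$ be the sets of negative coordinates of $x,y$. Both have size $n/2-1\ge3$. The vectors $x^v$ whose coordinate sum has absolute value $4$ are exactly those with $v\in X$, and their sum is $+4$. The same holds for $y$ and $Y$.

Two vectors with sum $+4$ in the same $G$-orbit are related by an element of $\operatorname{Aut}\Gamma$. Equality of the decks thus gives the hypothesis of Lemma 9. Hence $y\in Gx$, a contradiction.

*Case 2: every state has sum zero on every orbit.*

Then no vertex is fixed by $\operatorname{Aut}\Gamma$. So the centre is an edge $ab$, and $\{a,b\}$ is an orbit. Let $V_a$ and $V_b$ be the vertex sets of the two components of $\Gamma-ab$, with $a$ and $b$ removed. Both have the odd size $n/2-1$. The form
$$q(z)=z_a\sum_{v\in V_a}z_v+z_b\sum_{v\in V_b}z_v$$
is $G$-invariant.

In a state $x$ we have $x_b=-x_a$, and the two sums are opposite odd numbers. Hence $q(x)\ne0$. A partner of $a$ must be $b$, because every state has sum zero on $\{a,b\}$. But $q(x^{ab})=-q(x)$, contradicting Lemma 6(d). ∎

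## 7. Proof of Theorem 5

The construction borrows the "odd part modulo $4$" rule from Stockmeyer's counterexamples to vertex-deletion reconstruction of tournaments [St].

Let $n=2^k$ with $k\ge4$, and let $V=\mathbb Z_n$. For $t\notin\{0,n/2\}$, write $t=2^am$ with $0\le a\le k-2$ and $m$ odd. The residue of $m$ modulo $4$ is well defined. Put $\chi(t)=1$ if $m\equiv1\pmod 4$, and $\chi(t)=-1$ otherwise. Put $\chi(0)=\chi(n/2)=0$.

Define a skew-symmetric matrix $S$ as follows.

- If $i\equiv j\pmod2$, then $S_{ij}=\chi(j-i)$.
- If $i$ is even and $j$ is odd, then $S_{ij}=-S_{ji}$ equals $1$ when $j\equiv i+1\pmod4$, and $0$ otherwise.

Draw an arc $i\to j$ when $S_{ij}=1$. Let $C_0,\dots,C_3$ be the residue classes modulo $4$, and put $\omega_i=(-1)^{\lfloor i/4\rfloor}$. The blocks of $S$ between distinct classes are:

| Blocks | Entries |
|---|---|
| $C_0\times C_1$ and $C_2\times C_3$ | $1$ |
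| $C_0\times C_2$ and $C_1\times C_3$ | $\omega_i\omega_j$ |
| $C_0\times C_3$ and $C_1\times C_2$ | $0$ |

In particular, the underlying graph is connected. Call the sets $\{i,i+n/2\}$ *antipodal pairs*. Define
$$F(z)=\prod_{i=0}^{n/2-1}\frac{z_i-z_{i+n/2}}2,\qquad T_\pm=\{z\in\{\pm1\}^V:F(z)=\pm1\}.$$
We show that $T_+$ and $T_-$ are $G$-orbits and form a bad pair.

**Step 1.** *$S$ is non-singular.*

Write $S=S'+S''$, where $S'$ contains the entries with $i\equiv j\pmod 2$. The matrix $S'$ is circulant. Its eigenvalue at an $n$-th root of unity $\zeta$ is
$$\sum_{a=1}^{k-2}(\eta_a-\eta_a^3)\sum_{j=0}^{2^{k-a-2}-1}\eta_a^{4j},\qquad\text{where }\eta_a=\zeta^{2^a}.$$
The term indexed by $a$ is non-zero exactly when $\eta_a$ has order $4$. There is exactly one such $a$ if $\zeta$ has order at least $8$, and none otherwise.

Hence $\ker S'$ is the space $U$ of vectors constant on each $C_r$, and $S'$ maps $U^\perp$ bijectively to itself. By the table, $S''$ vanishes on $U^\perp$ and maps $U$ bijectively to itself. So $S$ is non-singular.

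**Step 2.** *$F$ is $G$-invariant.*

Let $g\in G$, with $ge_i=\varepsilon_ie_{\pi(i)}$. Then
$$S_{\pi(i)\pi(j)}=\varepsilon_i\varepsilon_jS_{ij}.\tag{3}$$

The permutation $\pi$ preserves the complement of the underlying graph. That complement consists of the antipodal pairs and the complete bipartite graphs on $(C_0,C_3)$ and $(C_1,C_2)$. In it, an antipodal pair lies in $n/4\ge4$ triangles, while every other edge lies in two. Thus $\pi$ permutes the antipodal pairs, and consequently also the four classes $C_r$.

The all-ones block $C_0\times C_1$ is carried to a non-zero block. By (3) and the table, there are two possibilities. Either $\varepsilon$ is constant on each of $C_0$ and $C_1$, or $\varepsilon_i\omega_{\pi(i)}$ is constant on each of them.

Since $8\mid n/2$, in both cases $\varepsilon$ is constant on every antipodal pair in $C_0\cup C_1$. The number of these pairs with $\varepsilon=-1$ is a multiple of $n/8$ in the first case, and equals $n/16+n/16=n/8$ in the second. It is therefore even. The same holds for $C_2\cup C_3$. So the sign changes in $g$ preserve $F$, and $\prod_i\varepsilon_i=1$.

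The Pfaffian identity $\operatorname{Pf}(gSg^{\mathsf T})=\det(g)\operatorname{Pf}(S)$ and Step 1 give $\det g=1$. Hence $\pi$ is even.

Write $\pi$ as a permutation of the ordered pairs $(i,i+n/2)$, $0\le i<n/2$, followed by transpositions within pairs. The first factor is even and preserves $F$. So the number of transpositions is even. Each transposition negates $F$, and hence $\pi$ preserves $F$.

**Step 3.** *$G$ has at most two orbits on $T_+\cup T_-$.*

For a residue class $C$ modulo $2^a$, where $0\le a\le k-2$, let $\tau_C$ add $2^{a+1}$ to every element of $C$ and fix all other vertices.

We check that $\tau_C\in G$. If $i,j$ are both inside or both outside $C$, their difference is unchanged. If exactly one lies in $C$, then $2^a\nmid j-i$, so adding $\pm2^{a+1}$ does not change $\chi(j-i)$. Also, $\tau_C$ preserves the parity of every vertex and every difference modulo $4$. It therefore preserves $S$.

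Now let $k\ge1$ be arbitrary. Let $H_k$ be the group generated by these permutations of $\mathbb Z_{2^k}$, and put
$$\Omega_k=\{z\in\{\pm1\}^{\mathbb Z_{2^k}}:z_{i+2^{k-1}}=-z_i\text{ for all }i\}.$$
For our value of $k$ we have $\Omega_k=T_+\cup T_-$. We prove by induction that $H_k$ has at most two orbits on $\Omega_k$. This holds for $k=1$ because $|\Omega_1|=2$.

For $k\ge2$ and $n=2^k$, define $\varphi(z)_i=z_iz_{i+n/4}$. Then $\varphi(z)_{i+n/4}=-\varphi(z)_i$, so $\varphi$ maps $\Omega_k$ to $\Omega_{k-1}$.

The generators with $a\le k-3$ commute with translation by $n/4$. Modulo $n/2$ they induce all the generators of $H_{k-1}$. Thus every element of $H_{k-1}$ lifts through $\varphi$ to an element of $H_k$.

If $\varphi(z)=\varphi(z')$, then $z_iz_i'$ is constant on each residue class $C$ modulo $n/4$. For such a class, $\tau_C$ acts on $\Omega_k$ by negating the coordinates in $C$. Hence each fibre of $\varphi$ lies in one $H_k$-orbit. So $H_k$ has no more orbits on $\Omega_k$ than $H_{k-1}$ has on $\Omega_{k-1}$, which completes the induction.

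**Step 4.** *The decks agree.*

By Steps 2 and 3, $T_+$ and $T_-$ are two distinct $G$-orbits. They have the same size, because negating one antipodal pair exchanges them.

The polynomial $F$ is multilinear and homogeneous of degree $n/2$. Hence $\sum_vF(z^v)=0$ for every $z$. In other words, each $z$ has equally many neighbours $z^v$ in $T_+$ and in $T_-$.

Let $x\in T_+$ and $y\in T_-$. Summing over all $z$ in an arbitrary $G$-orbit $C$ gives
$$|T_+|\,m_C(x)=|T_-|\,m_C(y).$$
So $m_C(x)=m_C(y)$ for every $C$. The oriented graphs with matrices $D_xSD_x$ and $D_ySD_y$ are therefore non-isomorphic and have the same deck. ∎

Explicitly, the first graph is obtained from $S$ by switching at $n/2,\dots,n-1$. The second is obtained from the first by switching at $0$ and $n/2$.
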